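\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[A short proof of the Grothendieck property]
{A short proof that noncommutative Marcinkiewicz spaces
have the Grothendieck property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Huang and Xu recently proved that the Marcinkiewicz space
$M_\Phi(\cM,\tau)$ over an arbitrary semifinite von Neumann algebra is a
Grothendieck space whenever $\Phi$ satisfies the growth conditions of de Pagter
and Sukochev. We give a short proof of this theorem in its full generality.
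An Egorov-type construction of a single projection reduces it to Pfitzner's
theorem on von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Grothendieck space} is a Banach space $X$ such that all weak$^*$ null
sequences in $X^*$ are weakly null. The first nonreflexive examples, among them
$\ell_\infty$, were found by Grothendieck \cite{G53}. Four decades later,
Pfitzner \cite{P94} showed that all von Neumann algebras belong to this class.

Throughout, $\cM$ is a nonzero von Neumann algebra with a faithful normal
semifinite trace $\tau$, and $\gamma:=\tau(\one)\in(0,\infty]$. We fix a concave
nondecreasing function $\Phi$ on $[0,\gamma)$ which vanishes at $0$ but not
identically. The \emph{noncommutative Marcinkiewicz space} $M_\Phi(\cM,\tau)$ is
the Banach space of $\tau$-measurable operators $y$ with
\[
 \norm{y}_{M_\Phi}:=\sup_{0<t<\gamma}\frac1{\Phi(t)}\int_0^t\mu(s;y)\,ds<\infty,
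\]
where $\mu(y)$ is the generalized singular value function of $y$
(see \cite[Section~6.4]{DPS}). The choice $\Phi(t)=t^{1-1/p}$ gives the weak
$L_p$-space $L_{p,\infty}(\cM,\tau)$, $1<p<\infty$.

The commutative case was settled by Banach lattice methods. Lotz \cite{L10}
treated weak $L_p$, and de Pagter and Sukochev \cite[Theorem~5.6]{PS20}
determined which Marcinkiewicz function spaces are Grothendieck. The
noncommutative problem was raised in \cite[Introduction]{PS20} and, for weak
$L_p$, in \cite[Remark~4.5]{HLS20}. It was solved by Gao, Huang and Xu
\cite[Theorem~1.1]{GHX}. The purpose of this paper is to give a simpler proof of
their theorem.

\begin{theorem}[Gao--Huang--Xu]\label{thm:main}
The space $M_\Phi(\cM,\tau)$ is Grothendieck in each of the following cases:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\gamma=\infty$,
$\displaystyle\liminf_{t\downarrow0}\frac{\Phi(2t)}{\Phi(t)}>1$ and
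$\displaystyle\liminf_{t\to\infty}\frac{\Phi(2t)}{\Phi(t)}>1$;
\item $\gamma<\infty$ and
$\displaystyle\liminf_{t\downarrow0}\frac{\Phi(2t)}{\Phi(t)}>1$.
\end{enumerate}
\end{theorem}

The proof in \cite{GHX} uses duality with a Lorentz space to exhibit
$M_\Phi(\cM,\tau)$ as a quotient of $G_r\oplus\cM$, where $G_r$ is an
$\ell_\infty$-sum of spaces $L_r\cap L_\infty$ with $1<r<2$. Most of the work
goes into showing that $G_r$ is Grothendieck. This requires four results
\cite[Sections~3.1--3.4]{GHX}: one on $\ell_\infty$-sums of uniformly convex
spaces (see also the independent work \cite{LLWZ}), one on subspaces, which
relies on Corson compacta, one on $L_2\cap L_\infty$, which relies on a
complemented embedding of Junge and Parcet, and a uniformly convex renorming of
certain quotients.

None of these results is needed here, and neither is the duality. We keep the
idea of a surjection with dyadic weights from \cite[Section~4]{GHX}, but work
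with an $\ell_\infty$-sum $G$ of spaces $L_1\cap L_\infty$. In general $G$ is not
Grothendieck. However, functionals on $G$ that come from $M_\Phi(\cM,\tau)$ are
small on those elements of the unit ball which have small operator norm. For a
weak$^*$ null sequence of such functionals, we show that an element of $G^{**}$
can be replaced, up to an element of $G$ and a small error, by a bounded
sequence supported on one projection $p\in G$ (Proposition~\ref{prop:key}).
Pfitzner's theorem then finishes the proof. That theorem, which is also used in
\cite{GHX}, is our only nonelementary tool. We need it only for semifinite
algebras, where it is the case $\Phi(t)=t$ of Theorem~\ref{thm:main}.

Taking $\Phi(t)=t^{1-1/p}$, we recover \cite[Corollary~1.2]{GHX}.

\begin{corollary}
For $1<p<\infty$, the space $L_{p,\infty}(\cM,\tau)$ is Grothendieck.
\end{corollary}

\section{Preliminaries}

\subsection{Basic facts and notation}
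We write $B_X$ for the closed unit ball of a Banach space $X$. If $\lambda$ is a
finite positive finitely additive measure on the subsets of $\Z$, then
$\int\cdot\,d\lambda$ denotes the positive functional on $\ell_\infty(\Z)$ that
sends each $\chi_A$ to $\lambda(A)$. We use the following two known results.

\begin{theorem}[Pfitzner {\cite[Corollary~7]{P94}}]\label{thm:pfitzner}
Every von Neumann algebra is a Grothendieck space.
\end{theorem}

\begin{lemma}[Phillips; see {\cite[Chapter~VII]{D84}}]\label{lem:phillips}
Let $\rho_n$ be bounded finitely additive scalar measures on the subsets of
$\mathbb N$. If $\rho_n(J)\to0$ for every $J\subseteq\mathbb N$, then
$\sum_j|\rho_n(\{j\})|\to0$ as $n\to\infty$.
\end{lemma}

\subsection{Measurable operators}
The facts recalled here can be found in \cite{FK86,DPS}. We denote the operator
norm by $\norm{\cdot}_\infty$, put $\norm{y}_1:=\tau(|y|)$, and write $e^{|y|}$
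for the spectral measure of $|y|$. The expressions
$\norm{y}_{(t)}:=\int_0^t\mu(s;y)\,ds$, $t>0$, are mutually equivalent complete
norms on $(L_1+L_\infty)(\cM,\tau)$, and
\begin{equation}\label{eq:K}
 t\,\mu(t;y)\le\norm{y}_{(t)}\le\min\{t\norm{y}_\infty,\norm{y}_1\}.
\end{equation}
If $h$ is continuous and nondecreasing on $[0,\infty)$ and $h(0)=0$, then
\begin{equation}\label{eq:trace}
 \tau(h(|y|))=\int_0^\infty h(\mu(s;y))\,ds.
\end{equation}
Finally, $\tau(\bigvee_je_j)\le\sum_j\tau(e_j)$ for every sequence of
projections $e_j\in\cM$.

\subsection{The growth of $\Phi$}
If $\gamma<\infty$, we extend $\Phi$ to $[\gamma,\infty)$ by the constant
$\lim_{t\uparrow\gamma}\Phi(t)$. By concavity, the function
\[
 f(t):=\Phi(t)/t,\qquad t>0,
\]
is positive and nonincreasing. Conditions (A) and (B) enter only through the
following standard estimate (cf.\ \cite[Chapter~II, \S1]{KPS}).

\begin{lemma}\label{lem:growth}
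If \textup{(A)} or \textup{(B)} holds, then there are $C,\theta>0$ such that
\[
 \int_0^{\varepsilon t}f(s)\,ds\le C\varepsilon^\theta\Phi(t),
 \qquad 0<\varepsilon\le1,\quad 0<t<\gamma.
\]
\end{lemma}

\begin{proof}
There are $\theta>0$ and $0<a<b<\infty$ such that
$\Phi(s/2)\le2^{-\theta}\Phi(s)$ for all $s\in(0,\gamma)\setminus[a,b]$; in
case (B), take $b=\gamma$. At most $L:=1+\log_2(b/a)$ of the points
$t,t/2,t/4,\dots$ lie in $[a,b]$. Since $\Phi$ is nondecreasing, we get
$\Phi(2^{-m}t)\le2^{(L-m)\theta}\Phi(t)$ for all integers $m\ge0$, and hence
$\Phi(rt)\le2^{(L+1)\theta}r^\theta\Phi(t)$ for $0<r\le1$. Integrate this over
$(0,\varepsilon)$ with respect to $dr/r$.
\end{proof}

\section{Weak$^*$ null sequences on a product of intersection spaces}

Let $\cN:=\ell_\infty(\Z;\cM)$ be the von Neumann algebra of bounded sequences
$x=(x(k))_{k\in\Z}$ in $\cM$. For $A\subseteq\Z$, we regard $\chi_A$ as a
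central projection of $\cN$. Let $G$ be the Banach space of all $x\in\cN$ with
\[
 \norm{x}_G:=\sup_{k\in\Z}\,
 \max\bigl\{\norm{x(k)}_\infty,\ 2^{-k}\norm{x(k)}_1\bigr\}<\infty.
\]
For $x\in G$ and $z\in\cN$, both $\norm{zx}_G$ and $\norm{xz}_G$ are at most
$\norm{z}_\infty\norm{x}_G$.

In this section, $(\phi_n)_{n\ge1}$ is a weak$^*$ null sequence in $G^*$. It is
bounded, by the uniform boundedness principle.

\subsection{A control measure}
For $A\subseteq\Z$, set
\[
 \nu_n(A):=\sup_{x\in B_G}|\phi_n(\chi_Ax)|,\qquad
 \lambda(A):=\sum_{n\ge1}2^{-n}\nu_n(A),\qquad
 \sigma(A):=\sup_{n\ge1}\nu_n(A).
\]
If $A,A'$ are disjoint and $x,x'\in B_G$, then $\chi_Ax+\chi_{A'}x'\in B_G$.
Hence each $\nu_n$, and therefore $\lambda$, is a finite positive finitely
additive measure. The set function $\sigma$ is monotone and subadditive.

The next lemma is a finitely additive form of \cite[Lemma~3.3]{GHX}; see also
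\cite[Section~3]{LLWZ}. As in \cite{GHX}, we start from Phillips' lemma. The
rest is a classical argument on uniformly strongly additive measures
(cf.\ \cite[Chapter~I]{DU}), which we give in full.

\begin{lemma}\label{lem:control}
For every $\varepsilon>0$, there is $\eta>0$ such that $\lambda(A)\le\eta$
implies $\sigma(A)\le\varepsilon$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:disjoint}
 \sigma(D_j)\to0\quad\text{for every sequence of pairwise disjoint sets }
 D_j\subseteq\Z.
\end{equation}
Choose $x_j\in B_G$ with $\sup_n|\phi_n(\chi_{D_j}x_j)|\ge\sigma(D_j)/2$. For
$J\subseteq\mathbb N$, the coordinatewise sum $\sum_{j\in J}\chi_{D_j}x_j$
belongs to $B_G$; let $\rho_n(J)$ be the value of $\phi_n$ on it. The sums
$\sum_j|\rho_n(\{j\})|$ are finite, and they tend to $0$ by
Lemma~\ref{lem:phillips}. Thus $\sup_n|\rho_n(\{j\})|\to0$ as $j\to\infty$,
which gives \eqref{eq:disjoint}.

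If the lemma fails, there are $\varepsilon>0$ and sets $A_j$, $j\ge1$, with
$\lambda(A_j)\le2^{-j}$ and $\sigma(A_j)>2\varepsilon$. For each $i\ge1$, there
is a finite union $U_i$ of sets from $\{A_j:j\ge i\}$ such that
\[
 \sigma(A_j\setminus U_i)\le2^{-i}\varepsilon\qquad\text{for all }j\ge i.
\]
Indeed, start with the empty set, and adjoin a set $A_j$ violating this
inequality as long as there is one. The successive increments are disjoint, so
the process stops by \eqref{eq:disjoint}. The sets
$V_j:=U_1\cap\dots\cap U_j$ decrease, and
\[
 \lambda(V_j)\le\lambda(U_j)\le2^{1-j},\qquad
 \sigma(V_j)\ge\sigma(A_j)-\sum_{i=1}^j\sigma(A_j\setminus U_i)>\varepsilon.
\]
Given $j$, pick $n$ with $\nu_n(V_j)>\varepsilon$. Since
$\nu_n(V_l)\le2^n\lambda(V_l)\to0$ as $l\to\infty$, there is $l>j$ with
$\sigma(V_j\setminus V_l)>\varepsilon$. Repeating this with $l$ in place of $j$,
and so on, we contradict \eqref{eq:disjoint}.
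\end{proof}

\subsection{Reduction to a von Neumann algebra}
The following proposition is the main step. Seminorms like the one in Step~1
also occur in \cite[Lemma~3.4]{GHX} and \cite[Section~4]{LLWZ}, and the use of
Goldstine's theorem there is as in the commutative proof
\cite[Section~4]{PS20}. Step~2 borrows the usual device behind the
noncommutative Egorov theorem, a supremum of spectral projections with summable
traces.

\begin{prop}\label{prop:key}
Suppose that the weak$^*$ null sequence $(\phi_n)$ satisfies
\begin{equation}\label{eq:small}
 \lim_{\varepsilon\downarrow0}\,
 \sup\bigl\{|\phi_n(x)|:n\ge1,\ x\in B_G,\ \norm{x}_\infty\le\varepsilon\bigr\}=0.
\end{equation}
Then $(\phi_n)$ is weakly null.
\end{prop}

\begin{proof}
Fix $\xi\in B_{G^{**}}$ and $\delta>0$. By \eqref{eq:small} and
Lemma~\ref{lem:control}, for each $j\ge1$ there are
$\varepsilon_j\in(0,2^{-j}]$ and $\eta_j>0$ such that
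\begin{align}
 \norm{x}_G\le2,\ \norm{x}_\infty\le\varepsilon_j
 \quad&\Longrightarrow\quad\sup_n|\phi_n(x)|\le2^{-j}\delta,\label{eq:eps}\\
 \lambda(A)\le\eta_j
 \quad&\Longrightarrow\quad\sigma(A)\le2^{-j}\delta.\label{eq:eta}
\end{align}

\textbf{Step 1.} We approximate $\xi$ by a sequence with small increments.
Since $2^{-k}\tau(|x(k)|^2)\le\norm{x}_G^2$, the formula
\[
 q(x)^2:=\int2^{-k}\tau\bigl(x(k)^*x(k)\bigr)\,d\lambda(k)
\]
defines a seminorm on $G$ which is bounded on $B_G$ and satisfies the
parallelogram law. The convex sets
\[
 K_j:=\{x\in B_G:|\xi(\phi_n)-\phi_n(x)|\le\delta\text{ for }1\le n\le j\},
 \qquad j\ge0,
\]
decrease, and they are nonempty by Goldstine's theorem. Hence
$a_j:=\inf_{K_j}q^2$ increases to a finite limit $a$. Choose $x_j\in K_j$ with
$q(x_j)^2\to a$. For $j\ge i$ we have $(x_i+x_j)/2\in K_i$, and so
\[
 q(x_j-x_i)^2\le2q(x_i)^2+2q(x_j)^2-4a_i\to0,\qquad j\ge i\to\infty.
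\]
Passing to a subsequence preserves the relations $x_j\in K_j$. We may therefore
assume that the differences $d_j:=x_j-x_{j-1}$ satisfy
\begin{equation}\label{eq:fast}
 q(d_j)^2\le2^{-j}\varepsilon_j^2\eta_j,\qquad j\ge1.
\end{equation}

\textbf{Step 2.} We construct a projection $p\in B_G$. For $j\ge1$, set
\[
 A_j:=\bigl\{k\in\Z:2^{-k}\tau(|d_j(k)|^2)>2^{-j}\varepsilon_j^2\bigr\},
 \qquad e_j:=e^{|d_j|}(\varepsilon_j,\infty)\in\cN.
\]
By \eqref{eq:fast} and Chebyshev's inequality for $\lambda$, we have
$\lambda(A_j)\le\eta_j$. Thus, by \eqref{eq:eta},
\begin{equation}\label{eq:bad}
 \sigma(E_j)\le\delta,\qquad\text{where }E_j:=A_1\cup\dots\cup A_j.
\end{equation}
By Chebyshev's inequality for $\tau$, we have $\tau(e_j(k))\le2^{k-j}$ whenever
$k\notin A_j$. Hence the projection
\[
 p:=\bigvee_{j\ge1}(\one-\chi_{A_j})e_j\in\cN
\]
satisfies $\tau(p(k))\le\sum_{j\ge1}2^{k-j}=2^k$ for all $k$, that is,
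$p\in B_G$. Consequently,
\[
 \psi_n(z):=\phi_n(zp),\qquad z\in\cN,
\]
defines a weak$^*$ null sequence in $\cN^*$. By Theorem~\ref{thm:pfitzner},
$(\psi_n)$ is weakly null.

\textbf{Step 3.} We replace $\xi$ by an element of $\cN^{**}$. For $j\ge1$,
write
\begin{equation}\label{eq:split}
 (\one-\chi_{E_j})(x_j-x_0)=y_j+r_j,
\end{equation}
where
\[
 y_j:=\sum_{i=1}^j(\one-\chi_{E_j})d_ie_i,\qquad
 r_j:=\sum_{i=1}^j(\one-\chi_{E_j})d_i(\one-e_i).
\]
The $i$th summand of $r_j$ has norm at most $2$ in $G$ and operator norm at most
$\varepsilon_i$. So $\norm{r_j}_\infty\le1$, and $|\phi_n(r_j)|\le\delta$ for all
$n$ by \eqref{eq:eps}. In particular, $\norm{y_j}_\infty\le3$ by
\eqref{eq:split}. Since $(\one-\chi_{E_j})e_i\le p$ for $i\le j$, we have
$y_jp=y_j$, and thus $\phi_n(y_j)=\psi_n(y_j)$. Now $x_j\in K_j$,
\eqref{eq:bad} and \eqref{eq:split} give, for $n\le j$,
\[
 |\xi(\phi_n)-\phi_n(x_0)-\psi_n(y_j)|
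 \le|\xi(\phi_n)-\phi_n(x_j)|+|\phi_n(\chi_{E_j}(x_j-x_0))|+|\phi_n(r_j)|
 \le4\delta.
\]
Let $\zeta\in\cN^{**}$ be a weak$^*$ cluster point of the bounded sequence
$(y_j)$. Then
\[
 |\xi(\phi_n)-\phi_n(x_0)-\zeta(\psi_n)|\le4\delta\qquad\text{for all }n\ge1.
\]
Here $\phi_n(x_0)\to0$ by assumption, and $\zeta(\psi_n)\to0$ by Step~2.
Therefore $\limsup_n|\xi(\phi_n)|\le4\delta$. Since $\xi$ and $\delta$ were
arbitrary, $(\phi_n)$ is weakly null.
\end{proof}

\section{The Grothendieck property of $M_\Phi(\cM,\tau)$}

In this section, we assume that (A) or (B) holds.

\subsection{A surjection onto the Marcinkiewicz space}
Set
\[
 c:=\lim_{t\to\infty}f(t),\qquad
 w_k:=f(2^{k-1})-f(2^k)\ge0,\quad k\in\Z.
\]

\begin{lemma}\label{lem:bounded}
For every $x\in G$, the series $Rx:=\sum_{k\in\Z}w_kx(k)$ converges absolutely
in $(L_1+L_\infty)(\cM,\tau)$. With $C,\theta$ as in Lemma~\ref{lem:growth},
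\begin{equation}\label{eq:R}
 \norm{Rx}_{M_\Phi}\le2C\varepsilon^\theta
 \qquad\text{whenever }x\in B_G\text{ and }\norm{x}_\infty\le\varepsilon\le1.
\end{equation}
In particular, $R:G\to M_\Phi(\cM,\tau)$ is a bounded linear operator.
\end{lemma}

\begin{proof}
Given $s>0$, let $m$ be the least integer with $2^m>s$. Then
\[
 \sum_{k:\,2^k>s}w_k=f(2^{m-1})-c\le f(s/2)\le2f(s).
\]
Let $x$ be as in \eqref{eq:R} and let $0<t<\gamma$. By \eqref{eq:K} and
Lemma~\ref{lem:growth},
\[
 \sum_kw_k\norm{x(k)}_{(t)}\le\sum_kw_k\min\{\varepsilon t,2^k\}
 =\int_0^{\varepsilon t}\sum_{k:\,2^k>s}w_k\,ds
 \le2C\varepsilon^\theta\Phi(t).
\]
This proves both the convergence (take $\varepsilon=1$) and \eqref{eq:R}.
\end{proof}

\begin{lemma}\label{lem:onto}
The formula $T(x,z):=Rx+cz$ defines a bounded linear operator from
$G\oplus\cM$ onto $M_\Phi(\cM,\tau)$.
\end{lemma}

\begin{proof}
For $z\in\cM$, we have
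$\norm{cz}_{(t)}\le ct\norm{z}_\infty\le\Phi(t)\norm{z}_\infty$. Together with
Lemma~\ref{lem:bounded}, this shows that $T$ is bounded.

Let $\norm{y}_{M_\Phi}\le1$, and let $y=u|y|$ be the polar decomposition. Then
$\mu(t;y)\le f(t)$ for all $t>0$, by \eqref{eq:K} and because $\mu(t;y)=0$ for
$t\ge\gamma$. We cut $|y|$ into layers by means of the functions
\[
 h_k(r):=\min\{r,f(2^{k-1})\}-\min\{r,f(2^k)\},\qquad r\ge0,\quad k\in\Z.
\]
Each $h_k$ is continuous and nondecreasing, is bounded by $w_k$, and vanishes on
$[0,f(2^k)]$. Thus $h_k(\mu(s;y))=0$ for $s\ge2^k$, and \eqref{eq:trace} gives
$\norm{h_k(|y|)}_1\le2^kw_k$. Put $x(k):=w_k^{-1}uh_k(|y|)$ if $w_k>0$, and
$x(k):=0$ otherwise. Then $x\in B_G$ and, by telescoping,
\[
 y-\sum_{k=1-m}^{m}w_kx(k)
 =u\bigl(|y|-f(2^{-m})\bigr)_++u\min\{|y|,f(2^m)\},\qquad m\ge1.
\]
Let $m\to\infty$. By \eqref{eq:trace}, the first term on the right has
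$L_1$-norm at most $\int_0^{2^{-m}}\mu(s;y)\,ds$, which tends to $0$. The second
term converges in operator norm to $u\min\{|y|,c\}$. This operator has norm at
most $c$, so it equals $cz$ for some $z\in B_{\cM}$. Hence $y=Rx+cz$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\omega_n)$ be a weak$^*$ null sequence in $M_\Phi(\cM,\tau)^*$. It is
bounded, so by \eqref{eq:R} the weak$^*$ null sequence
$\phi_n:=\omega_n\circ R$ satisfies \eqref{eq:small}. By
Proposition~\ref{prop:key}, $(\phi_n)$ is weakly null in $G^*$. By
Theorem~\ref{thm:pfitzner}, the functionals $z\mapsto\omega_n(cz)$ form a weakly
null sequence in $\cM^*$. Thus $(T^*\omega_n)$ is weakly null in
$G^*\oplus\cM^*$. Since $T$ is surjective by Lemma~\ref{lem:onto}, its adjoint
$T^*$ is an isomorphism onto its range. Therefore $(\omega_n)$ is weakly null.
\end{proof}

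\begin{thebibliography}{99}

\bibitem{D84}
J. Diestel, \emph{Sequences and Series in Banach Spaces},
Graduate Texts in Mathematics 92, Springer, New York, 1984.

\bibitem{DU}
J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures},
Mathematical Surveys 15, Amer. Math. Soc., Providence, 1977.

\bibitem{DPS}
P. G. Dodds, B. de Pagter and F. A. Sukochev,
\emph{Noncommutative Integration and Operator Theory},
Progress in Mathematics 349, Birkh\"auser, Cham, 2023.

\bibitem{FK86}
T. Fack and H. Kosaki,
\emph{Generalized $s$-numbers of $\tau$-measurable operators},
Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{GHX}
Y. Gao, J. Huang and R. Xu,
\emph{The Grothendieck property of noncommutative Marcinkiewicz spaces},
preprint, 2026, arXiv:2611.13773.

\bibitem{G53}
A. Grothendieck,
\emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type
$C(K)$}, Canad. J. Math. \textbf{5} (1953), 129--173.

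\bibitem{HLS20}
J. Huang, G. Levitina and F. Sukochev,
\emph{$M$-embedded symmetric operator spaces and the derivation problem},
Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 607--622.

\bibitem{KPS}
S. G. Krein, Yu. I. Petunin and E. M. Semenov,
\emph{Interpolation of Linear Operators},
Translations of Mathematical Monographs 54, Amer. Math. Soc., Providence, 1982.

\bibitem{LLWZ}
H. Li, S. Luo, L. Wu and D. Zhou,
\emph{Uniformly convex stalks and Kucher's $\ell_\infty(E)$ problem},
preprint, 2026, arXiv:2610.11180.

\bibitem{L10}
H. P. Lotz, \emph{Weak$^*$ convergence in the dual of weak $L^p$},
Israel J. Math. \textbf{176} (2010), 209--220.

\bibitem{PS20}
B. de Pagter and F. A. Sukochev,
\emph{The Grothendieck property in Marcinkiewicz spaces},
Indag. Math. \textbf{31} (2020), 791--808; arXiv:1912.01162.

\bibitem{P94}
H. Pfitzner,
\emph{Weak compactness in the dual of a $C^*$-algebra is determined
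commutatively}, Math. Ann. \textbf{298} (1994), 349--371.

\end{thebibliography}

\end{document}
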